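\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\inte}{int}

\title{A short proof of the characterization of $\lip 1$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $E\subset\R$ is called $\lip 1$ if $\mathbf 1_E$ is the ``little'' Lipschitz constant $\lip f$ of some continuous function $f\colon\R\to\R$. Buczolich, Hanson, Maga and V\'ertesy proved that these sets are exactly the countable unions of closed, strongly one-sided dense sets.

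We give a short, self-contained proof of their theorem. The closed sets, originally obtained by transfinite recursion, are defined here by one formula in terms of dyadic intervals, and their density follows from the triangle inequality.
\end{abstract}

\section{Introduction}\label{secintro}

Let us first fix the notation. For a continuous function $f\colon\R\to\R$, a point $x\in\R$ and a radius $r>0$, put
\[
M_f(x,r)=\frac1r\max_{|y-x|\le r}|f(y)-f(x)|,
\qquad
\lip f(x)=\liminf_{r\to0^+}M_f(x,r).
\]
We call $\lip f$ the little lip function of $f$. It equals $|f'|$ wherever $f$ is differentiable.

This function occurs in Cheeger's work on metric measure spaces \cite{Ch}, and Balogh and Cs\"ornyei \cite{BC} examined its connection with differentiability. The sets on which it is infinite are studied in \cite{BHRZ} and \cite{RZ}.

In \cite{BHMVlip}, Buczolich, Hanson, Maga and V\'ertesy called a set $E\subset\R$ a $\lip 1$ set if $\lip f=\mathbf 1_E$ for some continuous $f\colon\R\to\R$. They related such sets to the following property, in which $|\cdot|$ stands for Lebesgue measure.

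\begin{definition}
A measurable set $E\subset\R$ is \emph{strongly one-sided dense} (SOSD) \emph{at} $x$ if
\[
\lim_{r\to0^+}\frac{\max\{|E\cap(x-r,x)|,\ |E\cap(x,x+r)|\}}{r}=1.
\]
It is \emph{SOSD} if this holds at each of its points.
\end{definition}

They showed there that $\lip 1$ sets are SOSD and $F_\sigma$, and that countable disjoint unions of closed SOSD sets are $\lip 1$. In \cite{BHMVchar} they proved that a set is $\lip 1$ precisely when it is a countable union of closed SOSD sets, and that some SOSD $F_\sigma$ sets are not of this form. For more on the density condition see \cite{BHMVdens}, and for the analogous problem about the local Lipschitz derivative see \cite{W}.

In Section \ref{seclip} we give a simpler proof of this characterization. The only earlier proof known to us is the one in \cite{BHMVchar}, most of which is devoted to necessity. There the complement of $E$ is well-ordered, and intervals around its points are chosen by transfinite recursion subject to five conditions. To show that deleting these intervals leaves an SOSD set takes a second argument with ordinals, a covering lemma, and a case analysis for intervals that stick out of the interval where the density is measured \cite[Lemma 2.4]{BHMVchar}.

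We keep three ideas of that proof: to delete intervals near which $f$ varies little, to place their endpoints at points of differentiability, and to bound their total length by the loss they cause in the increment of $f$. The new point is that the intervals need not be chosen one at a time. We translate the dyadic grid once and delete \emph{all} short dyadic intervals near which $f$ varies little. For a given $x\in E$, all but finitely many of them are shorter than their distance from $x$, and the maximal ones do not overlap. These two facts replace the recursion and all three parts of the density argument.

For sufficiency we use the zigzag construction of \cite{BHMVchar}, and only the presentation and the estimates are shortened. We prescribe the derivative of the function, as is done in \cite{BHMVlip} for a single closed set. The use of maximal dyadic intervals in both directions is the standard device behind the Whitney and Calder\'on--Zygmund decompositions (see \cite{St}). Beyond the basic properties of the integral, the only result we use without proof is Lebesgue's theorem that a Lipschitz function on $\R$ is differentiable almost everywhere.

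\section{Characterizing little lip sets with dyadic intervals}\label{seclip}

\begin{notation}
We write $d(S,T)=\inf\{|x-y|:x\in S,\ y\in T\}$ and $d(x,T)=d(\{x\},T)$. A \emph{dyadic interval} is a closed interval $Q=[j2^{-k},(j+1)2^{-k}]$ with $j,k\in\Z$ and $k\ge0$, and
\[
3Q=\{z\in\R: d(z,Q)\le|Q|\}.
\]
Two dyadic intervals are either nested or non-overlapping (that is, they have disjoint interiors). Hence in any family of dyadic intervals every member lies in a maximal member, and the maximal members do not overlap.
\end{notation}

The result to be proved is \cite[Theorem 2.2]{BHMVchar}:

\begin{theorem}[Buczolich, Hanson, Maga, V\'ertesy]\label{main}
A subset of $\R$ is $\lip 1$ if and only if it is the union of countably many closed SOSD sets.
\end{theorem}

\begin{proof}[Proof of sufficiency]
Let $E=\bigcup_{n=1}^\infty E_n$ with every $E_n$ closed and SOSD. If $E=\emptyset$, take $f=0$. Otherwise, since finite unions of closed SOSD sets are closed and SOSD, we can arrange that $\emptyset\ne E_1\subset E_2\subset\cdots$.

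For $n\ge2$ put $A_n=E_n\setminus E_{n-1}$, and let $\cW_n$ consist of the maximal dyadic intervals $Q$ satisfying
\begin{equation}\label{whitney}
|Q|\le2^{-n}d(Q,E_{n-1}).
\end{equation}
These intervals miss $E_{n-1}$. If $x\notin E_{n-1}$, then \eqref{whitney} holds for all sufficiently short dyadic intervals containing $x$, so for small $r$ each of $[x-r,x]$ and $[x,x+r]$ lies in a member of $\cW_n$. In particular, the intervals $[a,b)$ with $[a,b]\in\cW_n$ partition $\R\setminus E_{n-1}$.

Define a Borel function $s\colon\R\to\{-1,0,1\}$ as follows. Let $s=0$ outside $E$ and $s=1$ on $E_1$. For $n\ge2$ and $Q=[a,b]\in\cW_n$, let $s=1$ on $A_n\cap[a,c)$ and $s=-1$ on $A_n\cap[c,b)$, where $c\in Q$ is chosen so that these two sets have equal measure. Thus
\begin{equation}\label{cancel}
\int_{Q\cap A_n}s=0\qquad(Q\in\cW_n).
\end{equation}
The function $f(x)=\int_0^xs$ is $1$-Lipschitz, so $\lip f\le1$. We check that $\lip f=\mathbf 1_E$.

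Let $x\in E$, and take the least $n$ with $x\in E_n$. If $r$ is small and $J$ is either $(x-r,x)$ or $(x,x+r)$, then $s$ is identically $1$ or identically $-1$ on $J\cap E_n$. Therefore
\[
rM_f(x,r)\ge\Big|\int_Js\Big|\ge|J\cap E_n|-|J\setminus E_n|=2|J\cap E_n|-r.
\]
As $E_n$ is SOSD at $x$, this gives $\lip f(x)=1$.

Let $x\notin E$. If $d(x,E)>0$, then $f$ is constant near $x$ and $\lip f(x)=0$. Otherwise the positive numbers $r_m=d(x,E_m)$ tend to $0$. Let $J$ be an open interval of length at most $r_m$ with $x$ as an endpoint, so that $J\cap E_m=\emptyset$. For $n>m$, every $Q\in\cW_n$ meeting $J$ has $d(Q,E_{n-1})\le d(Q,E_m)\le2r_m$, and hence $|Q|\le2^{1-n}r_m$. All but at most two of these intervals are contained in $J$, so \eqref{cancel} yields
\[
\Big|\int_Js\Big|\le\sum_{n>m}\Big|\int_{J\cap A_n}s\Big|\le\sum_{n>m}2\cdot2^{1-n}r_m=2^{2-m}r_m.
\]
Thus $M_f(x,r_m)\le2^{2-m}$ for every $m$, and $\lip f(x)=0$.
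\end{proof}

For the other direction we need a known elementary fact (compare \cite[Lemma 2.3]{BHMVchar}, which comes from \cite{BHMVlip}). We include its proof.

\begin{lemma}\label{lipschitz}
If $f\colon\R\to\R$ is continuous and $\lip f\le1$ everywhere, then $f$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
Let $a<b$ and $L>1$. By continuity there is a largest $c\in[a,b]$ with $|f(c)-f(a)|\le L(c-a)$. If $c<b$, then $M_f(c,r)<L$ for some $r\in(0,b-c)$, and $c+r$ satisfies the same inequality as $c$, a contradiction. So $c=b$, and it remains to let $L\to1$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Let $f$ be continuous with $\lip f=\mathbf 1_E$. By Lemma \ref{lipschitz} it is $1$-Lipschitz, hence differentiable outside a null set $N$. Pick $t$ outside the null set $N+\mathbb Q$. Replacing $f$ by $f(\cdot+t)$ and $E$ by $E-t$, we may assume that $f$ is differentiable at every rational point, and so at the endpoints of all dyadic intervals.

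Call a dyadic interval $Q$ \emph{flat} if
\begin{equation}\label{flat}
M_f(z,|Q|)\le\tfrac12\quad\text{for all }z\in3Q.
\end{equation}
For $n\in\N$ let $\cF_n$ be the family of flat intervals of length at most $2^{-n}$, and define the closed set
\[
E_n=\R\setminus\inte\Big(\bigcup_{Q\in\cF_n}Q\Big).
\]

\medskip\noindent
\emph{Step 1: $E=\bigcup_{n=1}^\infty E_n$.}
Let $x\notin E$ and $n\in\N$. Choose $r\in(0,2^{-n})$ with $M_f(x,r)\le1/24$, and then $h=2^{-k}$ with $3h\le r<6h$. If $|z-x|\le2h$, then $[z-h,z+h]\subset[x-r,x+r]$, whence
\[
M_f(z,h)\le\frac{2rM_f(x,r)}h\le\frac12.
\]
So the one or two dyadic intervals of length $h$ containing $x$ belong to $\cF_n$. Their union is a neighbourhood of $x$, and therefore $x\notin E_n$.

If $x\in E$, then $M_f(x,r)>1/2$ for all small $r$, so the lengths of the flat intervals $Q$ with $x\in3Q$ are bounded away from $0$. There are at most four such intervals of each length, hence
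\begin{equation}\label{finite}
\text{for each $x\in E$, only finitely many flat intervals $Q$ satisfy $x\in3Q$.}
\end{equation}
In particular, for large $n$ no member of $\cF_n$ contains $x$, and then $x\in E_n$.

\medskip\noindent
\emph{Step 2: $E_n$ is SOSD.}
Fix $x\in E_n\subset E$, and let $B$ be the union of those $Q\in\cF_n$ for which $x\in3Q$. By \eqref{finite}, $B$ is a finite union of dyadic intervals, and $x\notin\inte B$ because $x\in E_n$. For all small $r>0$ we can find a point $y=y(r)$ such that $B$ has no point strictly between $x$ and $y$, and
\begin{equation}\label{steep}
|y-x|\le3r,\qquad|f(y)-f(x)|=3r-o(r)\quad\text{as }r\to0^+.
\end{equation}
Indeed, if $x\notin B$, let $y$ attain the maximum in the definition of $M_f(x,3r)$; this works since $B$ is closed, $M_f\le1$ and $\lip f(x)=1$. If $x\in B$, then $x$ is an endpoint of a component of $B$. Hence $f$ is differentiable at $x$ with $|f'(x)|=\lip f(x)=1$, and we take $y=x\pm3r$ on the side away from that component.

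Since $f$ is $1$-Lipschitz, \eqref{steep} gives $|y-x|\ge2r$ for small $r$. Let $J$ be whichever of $(x-r,x)$ and $(x,x+r)$ lies between $x$ and $y$. As $J$ misses $B$, every $Q\in\cF_n$ meeting $J$ has $x\notin3Q$. Thus $|Q|<d(x,Q)<r$, and so $Q$ lies entirely between $x$ and $y$.

Let $Q_i$ be the maximal members of $\cF_n$ that meet $J$. They cover $J\setminus E_n$ and do not overlap. By \eqref{flat}, the values of $f$ at the endpoints of $Q_i$ differ by at most $|Q_i|/2$. Consequently,
\[
|f(y)-f(x)|\le|y-x|-\frac12\sum_i|Q_i|\le3r-\frac12|J\setminus E_n|.
\]
(For finitely many $Q_i$ the first inequality is the triangle inequality, with the Lipschitz bound used on the gaps between them; the general case follows by passing to the limit.) Comparing this with \eqref{steep}, we obtain $|J\setminus E_n|=o(r)$. Hence $E_n$ is SOSD at $x$, and the theorem is proved.
\end{proof}

\end{document}
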